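\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\triangleleft$}}{\end{proof}}

\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\csp}{\textnormal{CSP}}
\newcommand{\dcsp}{\textnormal{DCSP}}
\newcommand{\dser}{\textnormal{DCSP-Search}}
\newcommand{\BLP}{\textnormal{BLP}}
\newcommand{\mult}[1]{\{\!\{#1\}\!\}}

\title{A Short Proof of the Dichotomy for the\\ Distributed Constraint Satisfaction Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Butti and Dalmau proved that a synchronous, anonymous network can solve the constraint satisfaction problem over a finite language $\Gamma$ in polynomial time if $\Gamma$ has symmetric polymorphisms of all arities, and cannot solve it at all otherwise. We give a short proof of this dichotomy, for both decision and search. For the negative part, we write down an unsatisfiable instance with a satisfiable cover, and glue covers together to obtain two connected networks that no algorithm tells apart. For the positive part, all agents learn one quotient of the instance and solve it locally. The only outside tool is linear programming.
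\end{abstract}

\section{Introduction}

In the Constraint Satisfaction Problem (CSP) one has to give values to variables so that prescribed tuples of variables land in prescribed relations. When the relations come from a fixed finite language $\Gamma$, the problem is in P or NP-complete, and the answer depends on the operations that preserve $\Gamma$, its polymorphisms \cite{Bulatov,Zhuk}.

In the distributed version, DCSP, which goes back to Yokoo et al.\ \cite{Yokoo}, the instance is spread over a network of agents who exchange messages with their neighbours. Butti and Dalmau \cite{BD} classified this problem on deterministic, synchronous, anonymous networks. If $\Gamma$ has symmetric polymorphisms of all arities, then the agents can decide satisfiability, and find a solution, in polynomial time. For every other language they cannot even decide satisfiability in finite time.

The original proof of the positive part uses multiplicative weight updates and a deep theorem of Kozik on local consistency \cite{Kozik}. The negative part uses a reduction to the relation of all $r$-ary polymorphisms, followed by the construction of a regular set system. The simplest proof that we know is due to Barto, Butti and Dalmau \cite{BDfrac,BB,BBD}, and is part of a theory that extends to promise valued CSPs. Its algorithm computes an adjusted form of the first Sherali--Adams relaxation. Its negative part is a chain of four implications. A distributed algorithm forces invariance under Weisfeiler--Leman equivalence, where disconnected instances need a separate argument (supplied in \cite{BB} to fill a gap in \cite{BD}). By a decomposition theorem, invariance implies that the Sherali--Adams relaxation decides the problem. This implies that the basic linear programming relaxation decides it, which in turn yields the polymorphisms \cite{Kun}. That proof concerns decision; for search, we know only the argument of \cite{BD}.

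We prove both directions directly. The negative part needs no linear programs, no Weisfeiler--Leman equivalence and no reductions between languages. A missing symmetric polymorphism gives an explicit unsatisfiable instance $K$ with a satisfiable cover $L$, and both can be taken connected. The agents know the size of the network, so they can distinguish $K$ from $L$. They cannot distinguish $L$ from a suitable number of disjoint copies of $K$, but these copies do not form a connected network. Our main observation is that $L$ itself can be used to connect them. Attaching the copies of $K$ to $L$ gives an unsatisfiable network, attaching a second copy of $L$ gives a satisfiable one, and the two look the same to the agents.

For the positive part, the agents run colour refinement and identify variables of equal colour. One averaging argument shows that this preserves satisfiability. The quotient is an ordinary instance over $\Gamma$ that is known to every agent, so decision and search both become local computations. In particular, search no longer needs Kozik's theorem or a passage to cores.

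Several ingredients are borrowed, although we prove all that we use. The use of covers against anonymous networks is due to Angluin \cite{Angluin}. The link between symmetric polymorphisms and linear programming, including the rounding step, is from Kun et al.\ \cite{Kun}. The instance $K$ applies the pigeonhole idea of \cite{BD}, an easy case of sparse incomparability \cite{FV}, to the usual structure on multisets, and its cover is twisted as in the decomposition theorem of \cite{BB,BBD}. Colour refinement with flooding is taken from \cite{BD}, the idea of solving a reduced linear program locally from \cite{BB}, and averaging over colour classes is a standard technique (see \cite{GKMS}). Our contribution is the gluing step and the short route through these ingredients.

Section~\ref{sec:prelims} fixes the model and introduces covers and quotients. Section~\ref{sec:BLP} shows that passing to the quotient preserves satisfiability. The dichotomy is proved in Section~\ref{sec:complexity}, where we treat intractable languages, tractable languages and search in turn.

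\section{Preliminaries}\label{sec:prelims}

\paragraph*{Constraint Satisfaction Problems.}
We write $[r]=\{1,\dots,r\}$ and denote the $i$th entry of a tuple $\mb t$ by $\mb t[i]$. Maps are applied to tuples entrywise. Throughout, $\Gamma$ is a fixed finite set of relations over a finite non-empty domain $D$, with arities between $1$ and $k$. An \emph{instance} $I=(X,D,C)$ of $\csp(\Gamma)$ has a finite set $X$ of variables and a set $C$ of constraints $(\mb s,R)$, where $R\in\Gamma$ and the \emph{scope} $\mb s$ is a tuple of variables whose length is the arity of $R$. A \emph{solution} is a map $\nu:X\to D$ with $\nu(\mb s)\in R$ for all $(\mb s,R)\in C$, and $I$ is \emph{satisfiable} if it has one. We put $n=|X|$ and $m=|C|$. The union of two instances is formed by uniting their variable sets and their constraint sets.

\paragraph*{The Distributed Model.}
The model is that of \cite{BD}. The \emph{factor graph} $G_I$ has node set $X\cup C$. It joins a constraint $(\mb s,R)$ to each variable $x$ occurring in $\mb s$, by an edge with label $(\{i\mid \mb s[i]=x\},R)$. Connectivity and components of $I$ refer to $G_I$. Every node is an agent and every edge is a communication channel.

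The agents have no identifiers and run the same deterministic algorithm in synchronous rounds. The initial state of an agent is determined by $n$, $m$, whether it is a variable or a constraint, and the multiset of labels of its channels. In a round, the message that it sends through a channel depends on its state and on the label of the channel. Its next state depends on its current state and on the multiset of pairs (label, message) that it receives. The round number may be kept in the state. An agent that has halted keeps its state and sends nothing.

An algorithm solves $\dcsp(\Gamma)$ if, on every connected instance of $\csp(\Gamma)$, all agents halt and correctly state whether the instance is satisfiable. It solves $\dser(\Gamma)$ if moreover, on satisfiable instances, each variable outputs a value and these values form a solution. Running time includes local computation.

\paragraph*{Covers.}
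An instance $L$ is a \emph{cover} of an instance $K$ if there is a map $\varphi$ from the nodes of $G_L$ onto the nodes of $G_K$ with the following properties. It sends variables to variables and constraints to constraints, and for every node $v$ it maps the edges at $v$ bijectively onto the edges at $\varphi(v)$, preserving labels. The preimage of a node is its \emph{fibre}, and the cover is \emph{$q$-fold} if all fibres have size $q$.

The edges above an edge $\{x,c\}$ of $G_K$ form a perfect matching between the fibres of $x$ and $c$. Hence every component of $L$ is a $q$-fold cover of a component of $K$, for some $q\geq1$ depending on the component.

\begin{proposition}[cf.\ \cite{Angluin}]\label{prop:covers}
Let $I_1$ and $I_2$ be connected $q$-fold covers of the same instance. If an algorithm halts on both, then the same decisions are output on both.
\end{proposition}

\begin{proof}
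The two instances have the same $n$ and the same $m$. Call two agents, each from either network, \emph{similar} if they have the same image in the covered instance. Similar agents start in the same state. Their channels can be paired off so that paired channels have the same label and lead to similar agents. So if similar agents are in equal states before a round, they receive the same multiset of labelled messages and are in equal states after it. By induction this holds at all times, and every agent of one network is similar to an agent of the other.
\end{proof}

\paragraph*{Stable Colourings and Quotients.}
A \emph{colouring} of $I=(X,D,C)$ is any map $\chi$ defined on $X$. The \emph{type} of a constraint $c=(\mb s,R)$ is $\chi(c)=(\chi(\mb s),R)$. The \emph{quotient} $\chi(I)=(\chi(X),D,\chi(C))$ is the instance of $\csp(\Gamma)$ whose variables are the colours and whose constraints are the types. The \emph{profile} of a variable $x$ consists of its colour $\chi(x)$ and the multiset
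\[
\mult{(i,\chi(c)) \mid c=(\mb s,R)\in C,\ \mb s[i]=x}.
\]
The colouring is \emph{stable} if variables of equal colour have equal profiles. For example, the identity colouring is stable, and its quotient is $I$.

\paragraph*{Polymorphisms.}
The $i$th \emph{column} of a list of tuples $\mb t_1,\dots,\mb t_r$ is $(\mb t_1[i],\dots,\mb t_r[i])$. An operation $f:D^r\to D$ is a \emph{polymorphism} of $\Gamma$ if, for all $R\in\Gamma$ and $\mb t_1,\dots,\mb t_r\in R$, the values of $f$ on the columns form a tuple of $R$. It is \emph{symmetric} if rearranging its arguments never changes its value.

\section{Basic Linear Programming relaxation}\label{sec:BLP}

The linear program $\BLP(I)$ has non-negative unknowns $v(x,d)$, for $x\in X$ and $d\in D$, and $v(c,\mb t)$, for $c=(\mb s,R)\in C$ and $\mb t\in R$. Its equations are
\begin{align}
\sum_{d\in D}v(x,d)&=1 &&\text{for all } x\in X,\label{eq:one}\\
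\sum_{\mb t\in R:\ \mb t[i]=d}v(c,\mb t)&=v(\mb s[i],d) &&\text{for all } c=(\mb s,R)\in C,\text{ positions } i,\text{ and } d\in D.\label{eq:marg}
\end{align}
We use two standard facts about systems of linear equations and inequalities with rational coefficients. A feasible system has a rational solution, and feasibility can be decided in time polynomial in the encoding length of the system \cite{Khachiyan,Schrijver}.

\begin{theorem}\label{thm:quotient}
Suppose that $\Gamma$ has symmetric polymorphisms of all arities, and let $\chi$ be a stable colouring of an instance $I$ of $\csp(\Gamma)$. Then these statements are equivalent:
\begin{enumerate}
\item $I$ is satisfiable.
\item $\BLP(\chi(I))$ is feasible.
\item $\chi(I)$ is satisfiable.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. Let $\nu$ be a solution of $I$. Let $v(a,d)$ be the fraction of the variables of colour $a$ that $\nu$ maps to $d$, and let $v(\tau,\mb t)$ be the fraction of the constraints of type $\tau$ whose scope $\nu$ maps to $\mb t$. Then \eqref{eq:one} holds. For \eqref{eq:marg}, fix a type $\tau=(\mb a,R)$ and a position $i$. By stability, all variables of colour $\mb a[i]$ occur at position $i$ in equally many constraints of type $\tau$. So the $i$th variable of a uniformly random constraint of type $\tau$ is a uniformly random variable of colour $\mb a[i]$. Both sides of \eqref{eq:marg} equal the probability that $\nu$ maps this variable to $d$.

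$(2)\Rightarrow(3)$. Take a rational solution $v$ with common denominator $r$, and a symmetric polymorphism $f$ of arity $r$. For a colour $a$, let $\mu(a)$ be the value of $f$ on an $r$-tuple that contains each $d$ exactly $r\,v(a,d)$ times. Given a type $\tau=(\mb a,R)$, list each $\mb t\in R$ exactly $r\,v(\tau,\mb t)$ times. By \eqref{eq:one} and \eqref{eq:marg}, the list has length $r$ and its $i$th column contains each $d$ exactly $r\,v(\mb a[i],d)$ times. The values of $f$ on the columns therefore form the tuple $\mu(\mb a)$, which must lie in $R$. Thus $\mu$ solves $\chi(I)$.

$(3)\Rightarrow(1)$. If $\mu$ solves $\chi(I)$, then $\mu\circ\chi$ solves $I$.
\end{proof}

Taking the identity colouring, we recover the fact \cite{Kun} that for such $\Gamma$ the satisfiability of any instance can be decided centrally in polynomial time.

\section{The Complexity of DCSP}\label{sec:complexity}

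We can now prove the two dichotomies of Butti and Dalmau \cite{BD}.

\begin{theorem}\label{thm:dec}
If $\Gamma$ has symmetric polymorphisms of all arities, then $\dcsp(\Gamma)$ can be solved in polynomial time. If it does not, then no algorithm solves $\dcsp(\Gamma)$ in finite time.
\end{theorem}

\begin{theorem}\label{thm:ser}
The same statement holds with $\dser(\Gamma)$ in place of $\dcsp(\Gamma)$.
\end{theorem}

A search algorithm also decides satisfiability, so Section~\ref{sec:intractable} gives the negative part of both theorems. The positive parts are in Sections~\ref{sec:tractable} and~\ref{sec:search}.

\subsection{Intractable Languages}\label{sec:intractable}

\begin{theorem}\label{thm:hard}
If $\Gamma$ has no symmetric polymorphism of some arity $r$, then no algorithm solves $\dcsp(\Gamma)$ in finite time.
\end{theorem}

The proof has two steps. We first find an unsatisfiable instance with a satisfiable cover, and then build from this pair two networks to which Proposition~\ref{prop:covers} applies.

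\begin{lemma}\label{le:KL}
If $\Gamma$ has no symmetric polymorphism of arity $r$, then some unsatisfiable instance $K$ of $\csp(\Gamma)$ has a satisfiable cover $L$.
\end{lemma}

\begin{proof}
Order $D$ linearly and let $U$ be the set of sorted tuples in $D^r$. The variables of $K$ are the pairs $(\mb u,j)$ with $\mb u\in U$ and $1\leq j\leq k|D|$. For $R\in\Gamma$ of arity $\ell$ and pairwise distinct variables $(\mb u_1,j_1),\dots,(\mb u_\ell,j_\ell)$, we impose $R$ on this tuple of variables whenever
\begin{equation}\label{eq:witness}
\text{there are } \mb t_1,\dots,\mb t_r\in R \text{ whose $i$th column is a rearrangement of } \mb u_i \text{ for all } i\in[\ell].
\end{equation}

Suppose that $K$ has a solution $\nu$. By the pigeonhole principle, for each $\mb u\in U$ there is a value $f(\mb u)$ that $\nu$ gives to at least $k$ of the variables $(\mb u,j)$. Extend $f$ to a symmetric operation on $D^r$ by sorting the arguments first. Let $\mb t_1,\dots,\mb t_r\in R$ have sorted columns $\mb u_1,\dots,\mb u_\ell$. Since $\ell\leq k$, we can pick pairwise distinct variables $(\mb u_i,j_i)$ with $\nu(\mb u_i,j_i)=f(\mb u_i)$. They are constrained by $R$, so $(f(\mb u_1),\dots,f(\mb u_\ell))\in R$. Hence $f$ is a symmetric polymorphism of arity $r$, a contradiction.

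The variables of $L$ are the triples $(\mb u,j,p)$, where $(\mb u,j)$ is a variable of $K$ and $p\in[r]$. For each constraint $c$ of $K$, fix tuples $\mb t_1,\dots,\mb t_r$ as in \eqref{eq:witness}, and permutations $\pi_1,\dots,\pi_\ell$ of $[r]$ such that $\mb u_i[\pi_i(p)]=\mb t_p[i]$ for all $i$ and $p$. Put into $L$ the $r$ constraints
\[
c_p=\Big(\big((\mb u_1,j_1,\pi_1(p)),\dots,(\mb u_\ell,j_\ell,\pi_\ell(p))\big),\,R\Big),\qquad p\in[r].
\]
The variables of $c$ are distinct and $\pi_i$ is a permutation, so each variable above $(\mb u_i,j_i)$ occurs in exactly one $c_p$, and only at position $i$. Thus the map $(\mb u,j,p)\mapsto(\mb u,j)$, $c_p\mapsto c$ makes $L$ a cover of $K$. Finally, the assignment $(\mb u,j,p)\mapsto\mb u[p]$ sends the scope of $c_p$ to $\mb t_p\in R$, so it solves $L$.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.15,
  dot/.style={circle,fill=black,inner sep=1.7pt},
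  fib/.style={circle,draw=black,fill=white,thick,inner sep=2.4pt}]
\draw[thick] (0:1)--(60:1)--(120:1)--(180:1)--(240:1)--(300:1)--cycle;
\draw[dashed] (1,0)--(1.9,0.5)--(1.9,-0.5)--cycle;
\draw[dashed] (-1,0)--(-1.9,0.5)--(-1.9,-0.5)--cycle;
\foreach \a in {60,120,240,300} \node[dot] at (\a:1) {};
\foreach \x in {-1.9,1.9} \foreach \y in {-0.5,0.5} \node[dot] at (\x,\y) {};
\node[fib] at (1,0) {}; \node[fib] at (-1,0) {};
\node at (0,-1.35) {$I_1$};
\begin{scope}[xshift=5cm]
\draw[thick] (0:1)--(60:1)--(120:1)--(180:1)--(240:1)--(300:1)--cycle;
\draw[dashed] (1,0)--(0.35,0.35)--(-0.35,0.35)--(-1,0)--(-0.35,-0.35)--(0.35,-0.35)--cycle;
\foreach \a in {60,120,240,300} \node[dot] at (\a:1) {};
\foreach \x in {-0.35,0.35} \foreach \y in {-0.35,0.35} \node[dot] at (\x,\y) {};
\node[fib] at (1,0) {}; \node[fib] at (-1,0) {};
\node at (0,-1.35) {$I_2$};
\end{scope}
\end{tikzpicture}
\caption{The gluing step for $2$-colouring, with $K$ a triangle and $L$ the solid hexagon. Each edge is a constraint $\neq$, read clockwise around its triangle or hexagon, and the fibre $F$ is white. Both instances are $2$-fold covers of two triangles sharing a vertex. Only $I_2$ is satisfiable.}
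\label{fig:glue}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Take $K$ and $L$ from Lemma~\ref{le:KL}. Replace $K$ by an unsatisfiable component, and $L$ by a component that covers it. Now both are connected, and $L$ is a satisfiable $q$-fold cover of $K$ for some $q$.

Fix a variable $x$ of $K$ and let $F$ be its fibre in $L$. Let $K'$ be a copy of $K$ in which every variable other than $x$ gets a fresh name. Consider two $q$-fold covers of $K'$, in both of which the fibre of $x$ is $F$ and all other variables are fresh:
\begin{itemize}
\item $N_1$ consists of $q$ disjoint copies of $K$, with the elements of $F$ as the $q$ copies of $x$;
\item $N_2$ is a copy of $L$ in which the variables outside $F$ are renamed.
\end{itemize}
Put $I_1=L\cup N_1$ and $I_2=L\cup N_2$ (see Figure~\ref{fig:glue}).

\begin{claim}
Both $I_1$ and $I_2$ are connected $q$-fold covers of $K\cup K'$.
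\end{claim}

\begin{claimproof}
Let $j\in\{1,2\}$. Every component of $N_j$ covers $K'$, so it meets $F$. As $L$ is connected and contains $F$, the instance $I_j$ is connected.

No scope in $K$ repeats a variable, so the nodes shared by $K$ and $K'$ are $x$ and the unary constraints on $x$. Each of these nodes has the same fibre in $L$ as in $N_j$, and $L$ and $N_j$ share nothing else. The two covering maps therefore combine into a map from $I_j$ onto $K\cup K'$ with all fibres of size $q$. At a variable $y\in F$, the edges to the unary constraints, to the remaining constraints of $L$, and to the remaining constraints of $N_j$ map bijectively onto the corresponding three groups of edges at $x$. The edges at all other nodes, and all labels, are as before.
\end{claimproof}

The instance $I_1$ contains a copy of $K$, so it is unsatisfiable. The instance $I_2$ is satisfiable: take a solution of $L$ and give each renamed variable the value of its original. By Proposition~\ref{prop:covers}, an algorithm that halts on both is wrong on one of them.
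\end{proof}

\subsection{Tractable Languages}\label{sec:tractable}

In view of Theorem~\ref{thm:quotient}, it is enough for the agents to agree on the quotient by a stable colouring. They can do so for every language.

\begin{lemma}\label{le:refine}
There is a polynomial-time distributed algorithm that computes a stable colouring $\chi:X\to[n]$ of any connected instance $I$ of $\csp(\Gamma)$, so that every variable knows its own colour and every agent knows $\chi(I)$. It uses $\mathcal O(n^2)$ rounds and messages of $\mathcal O(m\log n)$ bits.
\end{lemma}

\begin{proof}
All variables start with colour $1$, and the agents repeat the following phase.
\begin{enumerate}
\item Each variable sends its colour to its neighbours. Each constraint works out its type from these colours and the channel labels, and sends the type back. Each variable now knows its profile.
\item For $2n$ rounds, every agent sends to its neighbours the set of all profiles that it has seen in this phase. A shortest path in $G_I$ contains at most $n$ variables and hence at most $2n$ edges. So in the end every agent holds the set $P$ of all profiles.
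\item If no two members of $P$ have the same colour, all agents stop. Otherwise each variable takes as its new colour the rank of its profile in the lexicographic order on $P$.
\end{enumerate}
Every phase except the last increases the number of colours, so there are at most $n$ phases, each of $2n+2$ rounds. In the last phase the colouring is stable, and $\chi(I)$ can be read off from $P$, because every colour and every type occurs in some profile.

Altogether the profiles contain $n$ colours and at most $km$ pairs $(i,\tau)$, each of $\mathcal O(\log n)$ bits. Connectivity gives $n\leq km+1$, and the bound on the message size follows. The local work consists of sorting and merging lists of polynomial size.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
The negative part is Theorem~\ref{thm:hard}. If $\Gamma$ has symmetric polymorphisms of all arities, the agents run the algorithm of Lemma~\ref{le:refine}. Each of them then tests on its own, in polynomial time, whether $\BLP(\chi(I))$ is feasible. By Theorem~\ref{thm:quotient}, this holds exactly when $I$ is satisfiable.
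\end{proof}

\subsection{The Search Algorithm}\label{sec:search}

Search needs no further communication. Centrally, it is known to reduce to decision \cite{BJK}, and the folklore argument for graph colouring gives a quick proof.

\begin{lemma}\label{le:search}
If $\Gamma$ has symmetric polymorphisms of all arities, then a deterministic centralised algorithm finds a solution of any satisfiable instance of $\csp(\Gamma)$ in polynomial time.
\end{lemma}

\begin{proof}
If the instance has more than $|D|$ variables, then any solution gives two of them the same value, and identifying these two leaves a satisfiable instance of $\csp(\Gamma)$. Find the first pair whose identification preserves satisfiability, using the polynomial-time test from Section~\ref{sec:BLP}, and identify it. Repeat until at most $|D|$ variables remain. Solve the remaining instance by exhaustive search, and give each original variable the value of the variable into which it was merged.
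\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ser}]
Only the positive part remains. The agents run the decision algorithm. If $I$ is satisfiable, then so is $\chi(I)$, by Theorem~\ref{thm:quotient}, and every agent applies Lemma~\ref{le:search} to $\chi(I)$. They run the same deterministic procedure on the same input, so they all find the same solution $\mu$. Each variable $x$ outputs $\mu(\chi(x))$, and these values solve $I$.
\end{proof}

\section{Conclusion}

We have derived the dichotomy for $\dcsp(\Gamma)$ and $\dser(\Gamma)$ from a pigeonhole argument, a gluing of covers, and an average over colour classes. Since the two hard networks cover a common instance, the negative part also holds when agents can tell their channels apart by arbitrarily assigned port numbers: number the ports of $K\cup K'$ and copy the numbering to both covers.

Our algorithm has the same bounds on rounds and message size as the decision algorithm of \cite{BD}, and it attains them for search as well. We have not tried to match the particular polynomial that \cite{BD} gives for the running time, which is not part of the dichotomy. Any centralised solver for $\csp(\Gamma)$ can be applied to the quotient, and it would be interesting to find a combinatorial one whose correctness follows as easily from symmetric polymorphisms as that of the linear program.

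\end{document}
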